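\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Sl}{\Set_{\leq\lambda}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Col}{Col}

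\begin{document}
\title{On Coalgebra Based on Sets of Bounded Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every endofunctor of the category of sets of cardinality at most
$\lambda$, for $\lambda$ infinite, has a terminal coalgebra if and only
if $\lambda^{\aleph_0}=\lambda$. This is proved in $\ZFC$ for
$\lambda\leq\aleph_\omega$, and for all $\lambda$ if either $\GCH$ holds
or there is no inner model with a measurable cardinal. The bound
$\aleph_\omega$ is optimal: the criterion can fail at
$\lambda=2^{\aleph_0}=\aleph_{\omega+1}$, and its failure is
equiconsistent with a measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction: How Large Must a Class Be?}

Ji\v{r}\'{\i} Ad\'amek, Stefan Milius and Ji\v{r}\'{\i} Velebil proved
in~\cite{amv} that every endofunctor of the category of classes is
set-based, and therefore has an initial algebra and a terminal coalgebra.
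Their category of classes is the category
\[
\Sl
\]
of sets of cardinality at most $\lambda$, for a strongly inaccessible
$\lambda$. Which infinite cardinals would serve equally well? For initial
algebras all of them do; see~\cite{ak,a}. For terminal coalgebras the
question was taken up by Ad\'amek~\cite{a}, who calls a category
\emph{algebraically cocomplete} if each of its endofunctors has a terminal
coalgebra. He proved that, under $\GCH$, the category $\Sl$ has this
property for all uncountable regular $\lambda$; what the argument uses is
$\lambda^{<\lambda}=\lambda$. He also showed that the property fails for
$\aleph_0$, and that for $\aleph_1$ it is equivalent to the continuum
hypothesis. These are the best results known to us.

There is one evident obstruction: the streams over an alphabet of size
$\lambda$ have to fit into the category. We ask whether it is the only
one, for regular and singular $\lambda$ alike. Put
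\[
\theta=\theta(\lambda)=
\mbox{the least cardinal with $\lambda^\theta>\lambda$},
\]
and write $\theta^{+\omega}$ for the supremum of
$\theta,\theta^+,\theta^{++},\dots$

\begin{theorem}\label{th:A}
Let $\lambda$ be an infinite cardinal. If $\Sl$ is algebraically
cocomplete, then $\lambda^{\aleph_0}=\lambda$. The converse holds under
each of the following assumptions:
\begin{itemize}
\item[(a)] $\lambda\leq\theta^{+\omega}$; this covers all
  $\lambda\leq\aleph_\omega$ and all $\lambda$ with
  $\lambda^{<\lambda}=\lambda$;
\item[(b)] $\lambda$ is a strong limit cardinal and
  $2^\theta<\theta^{+\omega}$;
\item[(c)] there is no inner model with a measurable cardinal.
\end{itemize}
\end{theorem}

Under $\GCH$ every $\lambda$ satisfies (a) or (b). One would like to drop
the assumptions altogether. Unless measurable cardinals are inconsistent
this is impossible, already at the first cardinal that (a) can miss.

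\begin{theorem}\label{th:B}
The following statements are equiconsistent over $\ZFC$:
\begin{itemize}
\item[(i)] there is a measurable cardinal;
\item[(ii)] for some infinite $\lambda=\lambda^{\aleph_0}$ the category
  $\Sl$ is not algebraically cocomplete;
\item[(iii)] $2^{\aleph_0}=\aleph_{\omega+1}$, and some endofunctor of
  $\Set_{\leq 2^{\aleph_0}}$ does not even have a weakly terminal
  coalgebra.
\end{itemize}
\end{theorem}

Theorem~\ref{th:A} is proved in Sections~\ref{sec:2} and~\ref{sec:3},
which need no knowledge of forcing, and Theorem~\ref{th:B} in
Sections~\ref{sec:4} and~\ref{sec:5}. The link with large cardinals is
provided by indecomposable ultrafilters. They play a similar role, with
the same threshold $\theta^{+\omega}$, in Toshimichi Usuba's work on the
ultrafilter number~\cite{u}. For standard set theory we refer
to~\cite{j}.

\section{All Endofunctors are Built from Small Reduced Powers}
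\label{sec:2}

In this section and the next one, $\lambda$ is an infinite cardinal,
$\theta=\theta(\lambda)$, and $F$ is an endofunctor of $\Sl$. Following
V\v{e}ra Trnkov\'a~\cite{t} and V\'aclav Koubek~\cite{k}, we study $F$
through filters attached to its elements.

\begin{observation}\label{obs:theta}
The cardinal $\theta$ is infinite, and $\theta\leq\cf\lambda$ by K\"onig's
theorem. It is regular, since otherwise
$\lambda^\theta=\lambda^{\cf\theta}=\lambda$. It is uncountable iff
$\lambda^{\aleph_0}=\lambda$. The set $\Lambda$ of all sequences in
$\lambda$ of length less than $\theta$ has cardinality $\lambda$.
\end{observation}

We allow a filter to contain $\emptyset$; ultrafilters are proper. For a
filter $\F$ on $Z$, the \emph{reduced power} $X^Z/\F$ is the set of
functions $Z\to X$ modulo agreement on a member of $\F$. It is a functor
of $X$.

\begin{definition}
A filter $\F$ on $Z$ is \emph{$\lambda$-small} if
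$|\lambda^Z/\F|\leq\lambda$. For an infinite regular cardinal $\nu$, it is
\emph{$\nu$-indecomposable} if every function $Z\to\nu$ is bounded on some
member of $\F$.
\end{definition}

Indecomposability passes to larger filters, to images of filters under
functions, and to the restriction of a filter to one of its members.

\begin{proposition}\label{prop:filters}
For $\sigma\in F\lambda$ let $\F_\sigma$ consist of those
$E\subseteq\lambda$ such that $Ff(\sigma)=Fg(\sigma)$ for all morphisms
$f,g:\lambda\to X$ agreeing on $E$. Then $\F_\sigma$ is a $\lambda$-small
filter. The natural map
\[
\coprod_{\sigma\in F\lambda}X^\lambda/\F_\sigma\to FX,
\qquad (\sigma,[f])\mapsto Ff(\sigma),
\]
is surjective for all nonempty $X$.
\end{proposition}

\begin{proof}
Clearly $\F_\sigma$ contains $\lambda$ and is closed upwards. Let
$E,E'\in\F_\sigma$, and let $f,g$ agree on $E\cap E'$. The function equal
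to $f$ on $E$ and to $g$ elsewhere agrees with $g$ on $E'$. Hence
$Ff(\sigma)=Fg(\sigma)$, and $E\cap E'\in\F_\sigma$.

Assign to $f:\lambda\to\lambda$ the element
$F\langle\mathrm{id},f\rangle(\sigma)$ of $F(\lambda\times\lambda)$. There
are at most $\lambda$ such elements. For smallness it thus suffices to show
that if $f$ and $g$ are assigned the same element, then
$E=\{z\mid f(z)=g(z)\}$ lies in $\F_\sigma$. Let $u,u':\lambda\to X$ agree
on $E$. Put $w(z,z')=u(z)$ if $z'=f(z)$, and $w(z,z')=u'(z)$ otherwise.
Then $w\langle\mathrm{id},f\rangle=u$ and
$w\langle\mathrm{id},g\rangle=u'$, so $Fu(\sigma)=Fu'(\sigma)$.

Finally, for $X\neq\emptyset$ there is a split epimorphism
$f:\lambda\to X$, and $Ff$ is surjective.
\end{proof}

\begin{lemma}\label{lem:small}
Every $\lambda$-small filter is $\theta$-indecomposable. Every
$\lambda$-small filter on $\lambda$ has a member of cardinality less than
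$\lambda$.
\end{lemma}

\begin{proof}
Let $\F$ be a filter on $Z$, and suppose that $m:Z\to\theta$ is unbounded
on all its members. For $b:\theta\to\lambda$ define $f_b:Z\to\Lambda$ by
$f_b(z)=b\res m(z)$. If $f_b$ and $f_{b'}$ agree on a member of $\F$, then
$b=b'$. So $|\Lambda^Z/\F|\geq\lambda^\theta>\lambda$, and $\F$ is not
$\lambda$-small.

For the second statement let $f_\eta$, $\eta<\lambda$, represent all
elements of $\lambda^\lambda/\F$. Choose $g:\lambda\to\lambda$ with
$g(z)\notin\{f_\eta(z)\mid\eta\leq z\}$. Then $g$ agrees with some $f_\eta$
on a member of $\F$, and that member is contained in $\eta$.
\end{proof}

We use two classical results; see also \cite[Theorems~2.1 and~1.6]{l}.

\begin{theorem}\label{th:cited}
\mbox{}
\begin{enumerate}
\item {\rm (Kunen and Prikry~\cite{kp}.)} For regular $\nu$, every
  $\nu$-indecomposable ultrafilter is $\nu^+$-indecomposable.
\item {\rm (Donder \cite[Theorem~4.5]{d}.)} Suppose that there is no inner
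  model with a measurable cardinal. If $\nu<\kappa$ are infinite
  cardinals, then every uniform ultrafilter on $\kappa$ has members
  $X_\xi$, $\xi<\nu$, such that each point lies in $X_\xi$ for only
  finitely many $\xi$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:member}
Let $\F$ be a $\theta$-indecomposable filter on $Z$. If
$|Z|<\theta^{+\omega}$, or if there is no inner model with a measurable
cardinal, then $\F$ has a member of cardinality less than $\theta$.
\end{lemma}

\begin{proof}
Otherwise $\F$ extends to an ultrafilter with no such member. Restricting
it to a member of least cardinality, we get a uniform
$\theta$-indecomposable ultrafilter on a cardinal $\kappa\geq\theta$. If
$\kappa<\theta^{+\omega}$, this ultrafilter is $\kappa$-indecomposable by
Theorem~\ref{th:cited}(1), which contradicts uniformity. In the remaining
case Theorem~\ref{th:cited}(2) applies with $\nu=\theta$. The function
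$z\mapsto\sup\{\xi\mid z\in X_\xi\}$ then maps into $\theta$ and is
unbounded on every member, again a contradiction.
\end{proof}

\begin{notation}
For each $\sigma\in F\lambda$ fix $E_\sigma\in\F_\sigma$ of least
cardinality. By Lemma~\ref{lem:small} we have $|E_\sigma|<\lambda$.
\end{notation}

\begin{theorem}\label{th:based}
Assume {\rm (a)} or {\rm (c)} of Theorem~\ref{th:A}. Then
$|E_\sigma|<\theta$ for all $\sigma$. Consequently, every element of $FX$
lies in the image of $FM\to FX$ for some $M\subseteq X$ with $|M|<\theta$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:member} to the restriction of $\F_\sigma$ to
$E_\sigma$. For the consequence we may assume $X\neq\emptyset$. Write the
element as $Ff(\sigma)$, make $f$ constant outside $E_\sigma$, and let $M$
be its range.
\end{proof}

\begin{remark}
The bound $\theta$ cannot be lowered, since $X\mapsto X^\nu$ is an
endofunctor of $\Sl$ for every $\nu<\theta$. With $\lambda$ in place of
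$\theta$, the conclusion is the set-basedness theorem of~\cite{amv}; for
singular $\lambda$ see \cite[Remark~2.12]{a}. If $\cf\lambda=\omega$, it
says that all endofunctors are finitary. That case is proved in~\cite{a},
assuming only that there is no measurable cardinal $\leq\lambda$.
\end{remark}

\section{When All Functors Have Terminal Coalgebras}
\label{sec:3}

Recall that a coalgebra is a map $c:A\to FA$, and that a homomorphism from
$(A,c)$ to $(A',c')$ is a map $h$ with $c'h=Fh\circ c$. A coalgebra is
\emph{weakly terminal} if it receives a homomorphism from every coalgebra.

\begin{example}\label{ex:streams}
Let $FX=\lambda\times X$. Every $b:\omega\to\lambda$ defines the coalgebra
$n\mapsto(b(n),n+1)$ on $\omega$, and $b$ can be read off from the image of
$0$ under any homomorphism. So a weakly terminal coalgebra has at least
$\lambda^{\aleph_0}$ elements. This proves the first statement of
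Theorem~\ref{th:A}.
\end{example}

For the converse we use a standard argument, which goes back to Peter
Aczel and Nax Mendler~\cite{am}.

\begin{lemma}\label{lem:family}
Suppose there is a family of at most $\lambda$ coalgebras such that every
element of every coalgebra lies in the image of a homomorphism from a
member of the family. Then $F$ has a terminal coalgebra.
\end{lemma}

\begin{proof}
Colimits of coalgebras are formed on underlying sets. Thus every coalgebra
has a smallest quotient, the pushout of all its quotients. This has no
proper quotient, so, by forming coequalizers, it receives at most one
homomorphism from any coalgebra.

Let $T$ be the smallest quotient of the coproduct of the family. Given a
coalgebra $A$, let $T'$ be the smallest quotient of $A+T$. The homomorphism
$T\to T'$ is injective: if $T\neq\emptyset$, the inclusion of its image
splits, so the image is a quotient coalgebra of $T$. It is also surjective.
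Indeed, each element of $A$ is in the image of some $B\to A$ with $B$ in
the family, and the homomorphisms $B\to A\to T'$ and $B\to T\to T'$
coincide. We obtain a homomorphism $A\to T'\cong T$.
\end{proof}

\begin{notation}\label{not:open}
Given a coalgebra $c:A\to FA$, choose for each $a\in A$ an element
$\sigma_a\in F\lambda$ and a map $f_a:\lambda\to A$ with
$c(a)=Ff_a(\sigma_a)$. The filter
\[
\N_a=\{B\subseteq A\mid f_a^{-1}[B]\in\F_{\sigma_a}\}
\]
is $\theta$-indecomposable and contains $S_a=f_a[E_{\sigma_a}]$. Call
$B\subseteq A$ \emph{open} if $B\in\N_a$ for all $a\in B$.

An open set $B$ carries a coalgebra for which the inclusion is a
homomorphism. Namely, define $f'_a:\lambda\to B$ by replacing the values of
$f_a$ outside $B$ by $a$, and take $a\mapsto Ff'_a(\sigma_a)$. This
structure depends only on the elements $\sigma_a$ and the maps
$f'_a\res E_{\sigma_a}$.
\end{notation}

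\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $\lambda^{\aleph_0}=\lambda$, so that $\theta$ is regular and
uncountable. We verify the hypothesis of Lemma~\ref{lem:family}. Fix an
element $a_0$ of a coalgebra $A$.

\medskip\noindent
\emph{Cases} (a) \emph{and} (c). All the sets $S_a$ have fewer than
$\theta$ elements, by Theorem~\ref{th:based}. Closing $\{a_0\}$ under
$a\mapsto S_a$ in $\omega$ steps gives an open set of cardinality less than
$\theta$. On a cardinal $\nu<\theta$ there are at most
$\lambda^\nu\leq\lambda$ coalgebras, so these form the required family.

\medskip\noindent
\emph{Case} (b). Here $\theta=\cf\lambda$. Take an increasing sequence of
infinite cardinals $\lambda_i<\lambda$, $i<\theta$, with supremum
$\lambda$. Write $F\lambda$ as an increasing union of sets $\Sigma_i$,
$i<\theta$, with $|\Sigma_i|\leq\lambda_i$ and $|E_\sigma|\leq\lambda_i$
for $\sigma\in\Sigma_i$. For $i<\theta$ define a decreasing chain of sets
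$B_i^\xi$, $\xi\leq\theta$, by
\[
B_i^0=\{a\in A\mid\sigma_a\in\Sigma_i\},
\qquad
B_i^{\xi+1}=\{a\in B_i^\xi\mid B_i^\xi\in\N_a\},
\]
taking intersections at limit ordinals.

(1) \emph{Each $B_i^\theta$ is open.} Let $a\in B_i^\theta$, so that
$B_i^\xi\in\N_a$ for all $\xi<\theta$. Send $x\notin B_i^\theta$ to the
least $\xi$ with $x\notin B_i^\xi$, and all other points to $0$. This
function is bounded by some $\xi<\theta$ on some $D\in\N_a$. Then
$D\cap B_i^\xi\subseteq B_i^\theta$, whence $B_i^\theta\in\N_a$.

(2) \emph{Some $B_i^\theta$ contains $a_0$.} Put
\[
\pi(a)=\{(i,\xi)\in\theta\times\theta\mid a\in B_i^\xi\}.
\]
Since $2^\theta<\theta^{+\omega}$, Lemma~\ref{lem:member} applies to the
image of $\N_a$ under $\pi$. So there are $D_a\in\N_a$ and
$R_a\subseteq D_a$ with $|R_a|<\theta$ and $\pi[R_a]=\pi[D_a]$. The closure
$R$ of $\{a_0\}$ under $a\mapsto R_a$ has fewer than $\theta$ elements.
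Hence $R\subseteq B_i^0$ for some $i$. We show $R\subseteq B_i^\xi$ by
induction on $\xi\leq\theta$, the limit steps being trivial. If
$R\subseteq B_i^\xi$ and $a\in R$, then $R_a\subseteq B_i^\xi$. From
$\pi[R_a]=\pi[D_a]$ we get $D_a\subseteq B_i^\xi$, and so
$a\in B_i^{\xi+1}$.

(3) For this $i$, the closure of $\{a_0\}$ under
$a\mapsto S_a\cap B_i^\theta$ is an open set of cardinality at most
$\lambda_i$ on which $\sigma_a\in\Sigma_i$. By~\ref{not:open}, the
coalgebras arising in this way fall into at most $2^{\lambda_i}<\lambda$
isomorphism classes. As $i$ ranges over $\theta$ we get at most $\lambda$
classes.
\end{proof}

\begin{corollary}
\mbox{}
\begin{enumerate}
\item For $n<\omega$, the category $\Set_{\leq\aleph_n}$ is algebraically
  cocomplete iff $2^{\aleph_0}\leq\aleph_n$.
\item Under $\GCH$, the category $\Sl$ is algebraically cocomplete iff
  $\cf\lambda>\omega$.
\item If $\lambda^{\aleph_0}=\lambda$ and one of {\rm (a)--(c)} holds, then
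  every endofunctor of $\Sl$ is a covarietor and is iteratable, in the
  sense of~\cite{amv}.
\end{enumerate}
\end{corollary}

For (1) use $\aleph_n^{\aleph_0}=\aleph_n\cdot2^{\aleph_0}$. In (2),
regular cardinals satisfy (a) and singular ones satisfy (b). Statement (3)
asserts that the functors $F(-)\times X$ and $F(-)+X$ have terminal
coalgebras.

\section{A Functor Without a Terminal Coalgebra}
\label{sec:4}

The counterexample comes from a failure of step (2) above. We first
isolate the combinatorial object needed.

\begin{definition}
Let $\theta=\theta(\lambda)$. A \emph{descending system} for $\lambda$
consists of an infinite cardinal $\kappa\leq\lambda$, $\lambda$-small
filters $\F_\alpha$ ($\alpha<\kappa$) on $\kappa$, and functions
$m:\kappa\to\theta$ and $\rk_i:\kappa\to\theta$ ($i<\theta$), such that
\begin{itemize}
\item[$(*)$] if $m(\alpha)\leq i$, then every member of $\F_\alpha$
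  contains a point $\beta$ with $\rk_i(\beta)<\rk_i(\alpha)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:system}
Given a descending system for $\lambda$, the endofunctor
\[
FX=\Lambda\times\coprod_{\alpha<\kappa}X^\kappa/\F_\alpha
\]
of $\Sl$ has no weakly terminal coalgebra.
\end{proposition}

\begin{proof}
This is an endofunctor because the filters are $\lambda$-small. For
$b:\theta\to\lambda$ define a coalgebra on $\kappa$ by
\[
c_b(\alpha)=(b\res m(\alpha),\alpha,[\mathrm{id}_\kappa]).
\]
Suppose that each $c_b$ has a homomorphism $h_b$ into one coalgebra
$(T,\tau)$. Since $|T|<\lambda^\theta$, there are $b\neq b'$ with
$h_b(0)=h_{b'}(0)$. So $E=\{\alpha\mid h_b(\alpha)=h_{b'}(\alpha)\}$ is
nonempty. We have $\tau(h_b(\alpha))=(b\res m(\alpha),\alpha,[h_b])$, and
likewise for $b'$. Thus every $\alpha\in E$ satisfies
\[
b\res m(\alpha)=b'\res m(\alpha)
\qquad\mbox{and}\qquad E\in\F_\alpha .
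\]
Choose $i$ with $b(i)\neq b'(i)$. Then $m(\alpha)\leq i$ for all
$\alpha\in E$. By $(*)$, the function $\rk_i$ has no least value on $E$,
which is absurd.
\end{proof}

We now force a descending system. From here on $\theta$ is a Mahlo cardinal
of the ground model $V$, i.e., a strongly inaccessible cardinal in which
every club (closed unbounded set) contains an uncountable regular cardinal.
It will be $\theta(\lambda)$ in the extension.

\begin{definition}
An ultrafilter $U$ on a cardinal $\kappa$ is \emph{$\theta$-suitable} if
\begin{itemize}
\item[(U1)] no member of $U$ is countable, and
\item[(U2)] every function from $\kappa$ to a set of cardinality at most
  $2^\theta$ has countable range on some member of $U$.
\end{itemize}
\end{definition}

For example, a normal measure on a measurable cardinal $\kappa>\theta$ is
$\theta$-suitable. ``Almost all $\alpha$'' will always refer to $U$.

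\begin{theorem}\label{th:force}
Let $\theta$ be Mahlo, let $U$ be a $\theta$-suitable ultrafilter on
$\kappa$, and let $\lambda=\lambda^\kappa$ be infinite. In some
cardinal-preserving forcing extension, $\theta$ is Mahlo,
$\theta=\theta(\lambda)$, and there is a descending system for $\lambda$
on $\kappa$.
\end{theorem}

The proof takes the rest of this section. Part (3) of the first lemma is
due to Jack Silver~\cite{s}.

\begin{lemma}\label{lem:U}
\mbox{}
\begin{enumerate}
\item No member of $U$ has cardinality at most $2^\theta$.
\item $U$ is $\delta$-indecomposable for all uncountable regular
  $\delta\leq\theta^+$.
\item $|\xi^\kappa/U|<\theta$ for all $\xi<\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from (U1) and (U2). For (3) it suffices to
find $\varphi:\kappa\to\omega$ such that every $h:\kappa\to\theta$ is a
function of $\varphi$ on some member of $U$; then
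$|\xi^\kappa/U|\leq|\xi|^{\aleph_0}$. Suppose there is no such $\varphi$.
Using (U2), choose $h_\eta:\kappa\to\theta$ recursively for
$\eta<\omega_1$ so that on no member of $U$ is $h_\eta(\alpha)$ a function
of $(h_\zeta(\alpha))_{\zeta<\eta}$. On some member of $U$ the whole
sequence $(h_\zeta(\alpha))_{\zeta<\omega_1}$ takes only countably many
values. These are distinguished by their restrictions to some
$\eta<\omega_1$, contrary to the choice of $h_\eta$.
\end{proof}

\begin{notation}
Put $I=\lambda^+\times\theta$. Let $P$ be the poset of partial functions
$I\to\theta$ of cardinality less than $\theta$, ordered by extension. Let
$G$ be $P$-generic over $V$, and put $g=\bigcup G:I\to\theta$.

The poset $P$ is closed under unions of chains of length less than
$\theta$, and its antichains have cardinality at most $\theta$. Hence it
preserves cardinals, cofinalities and stationary subsets of $\theta$, and
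every subset of $V$ in $V[G]$ of cardinality less than $\theta$ belongs to
$V$. Thus in $V[G]$ the cardinal $\theta$ is Mahlo and
$\lambda^{<\theta}=\lambda<\lambda^+\leq2^\theta$. In particular
$\theta=\theta(\lambda)$.

\emph{All ultrapowers modulo $U$ are computed in $V$.} Since
$|I^\kappa/U|\leq\lambda^+$, we can fix in $V[G]$ an injective map $e$
which assigns to each element of $I^\kappa/U$ a function $\theta\to2$.

For an uncountable regular $\delta\leq\theta$, let $Q_\delta$ be the poset
of partial functions $\delta\to\delta$ of cardinality less than $\delta$.
\end{notation}

We shall sort the functions $\kappa\to\lambda$ of $V[G]$ into $\lambda$
types, and generate a filter by declaring functions of the same type equal.
To see that this is consistent, we treat finitely many types in the order
of certain closure ordinals. That device is familiar from constructions of
filters with few partitions, cf.~\cite{h}. Separating coordinates by
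initial segments of their codes is the idea behind the
Hewitt--Marczewski--Pondiczery theorem.

\begin{lemma}\label{lem:present}
In $V[G]$, let $f:\kappa\to\lambda$ and let $C\subseteq\theta$ be a club.
There are an uncountable regular $\delta\in C$, a condition $r\in G$, and
the following objects of $V$: a name $\dot f$ for $f$, a set $X\in U$, a
dense set $D\subseteq Q_\delta$, a function $v:\kappa\times D\to\lambda$,
and a family of injections $y_\alpha:\delta\to I$ $(\alpha<\kappa)$, such
that:
\begin{enumerate}
\item if $\alpha\in X$ and $d\in D$, then every $p\in P$ with
  $p\supseteq r$ and $p\circ y_\alpha\supseteq d$ forces
  $\dot f(\alpha)=v(\alpha,d)$;
\item if $Z\subseteq I$ and $|Z|<\theta$, then
  $Z\cap\ran y_\alpha=\emptyset$ for almost all $\alpha$;
\item the following map on $\delta^\kappa/U$ is injective:
  \[
  \varepsilon([k])=e\bigl([\alpha\mapsto y_\alpha(k(\alpha))]\bigr)\res\delta .
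  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a name $\dot f$ for $f$ which every condition forces to be a function
$\kappa\to\lambda$. We work first in $V$. Choose a maximal antichain
$A_\alpha$ of conditions deciding $\dot f(\alpha)$. Let $W_\alpha$ be the
union of $\{\alpha\}\times\theta$ and the domains of its members, so
$|W_\alpha|=\theta$.

There is a set $R\subseteq I$ with $|R|\leq\theta$ such that every
$Z\subseteq I\setminus R$ with $|Z|<\theta$ is disjoint from almost all
$W_\alpha$. Otherwise we could choose pairwise disjoint sets $Z_\eta$,
$\eta<\theta^+$, each meeting almost all $W_\alpha$. The function
\[
\alpha\mapsto\sup\{\eta\mid Z_\eta\cap W_\alpha\neq\emptyset\}<\theta^+
\]
would then contradict Lemma~\ref{lem:U}(2).

By Lemma~\ref{lem:U}(1), the set $\{\alpha\}\times\theta$ is disjoint from
$R$ for all $\alpha$ in some $X_0\in U$. For these $\alpha$ choose a
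bijection $y_\alpha:\theta\to W_\alpha\setminus R$. For the other $\alpha$
take any injection $\theta\to I$. Then (2) holds, and it will still hold
after we restrict the $y_\alpha$ to $\delta$.

Let $P_R$ consist of the conditions with domain contained in $R$. For
$\alpha\in X_0$ put
\[
B_\alpha=\{(r,d)\in P_R\times Q_\theta\mid
r\cup(d\circ y_\alpha^{-1})\mbox{ decides }\dot f(\alpha)\}.
\]
This set is open. It is dense because the members of $A_\alpha$ have their
domains in $R\cup\ran y_\alpha$. As $|P_R\times Q_\theta|=\theta$, by (U2)
there is $X\subseteq X_0$ in $U$ on which $B_\alpha$ takes only countably
many values. Hence $B=\bigcap_{\alpha\in X}B_\alpha$ is dense and open.

Now work in $V[G]$. By genericity of $G\cap P_R$, the set
\[
D'=\{d\in Q_\theta\mid (r,d)\in B\mbox{ for some }r\in G\}
\]
is dense in $Q_\theta$. Since $\theta$ is inaccessible and
Lemma~\ref{lem:U}(3) holds, for every $\xi<\theta$ there is
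$b(\xi)<\theta$ such that
\begin{itemize}
\item every partial function $\xi\to\xi$ has an extension in $D'$
  contained in $b(\xi)\times b(\xi)$;
\item the codes $e([\alpha\mapsto y_\alpha(k(\alpha))])$, for
  $[k]\in\xi^\kappa/U$, have pairwise distinct restrictions to $b(\xi)$.
\end{itemize}
As $\theta$ is Mahlo, some uncountable regular $\delta\in C$ is closed
under $b$. Then $D=D'\cap Q_\delta$ is dense in $Q_\delta$. Any two elements
of $\delta^\kappa/U$ are represented by functions into one $\xi<\delta$, by
Lemma~\ref{lem:U}(2). This gives (3).

Since $|D|<\theta$, we have $D\in V$. Choose for each $d\in D$ a condition
in $G$ witnessing $d\in D'$, and let $r\in G$ be their union. Then
$\{r\}\times D\subseteq B$. For $\alpha\in X$ let $v(\alpha,d)$ be the value
of $\dot f(\alpha)$ decided by $r\cup(d\circ y_\alpha^{-1})$, and for
$\alpha\notin X$ put $v(\alpha,d)=0$. Then $v\in V$ and (1) holds.
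\end{proof}

\begin{definition}
For a club $C$ of $V[G]$, fix data as in Lemma~\ref{lem:present} for every
$f:\kappa\to\lambda$, and mark them with the index $f$. We call $\delta_f$
the \emph{level} of $f$, and $(\delta_f,D_f,v_f,\varepsilon_f)$ its
\emph{$C$-type}.
\end{definition}

There are at most $\theta$ possibilities for $\delta_f$, $D_f$ and
$\varepsilon_f$. Since $v_f\in V$, there are at most
$(\lambda^\kappa)^V=\lambda$ possibilities for $v_f$. So there are at most
$\lambda$ different $C$-types.

\begin{lemma}\label{lem:fip}
In $V[G]$, let $C\subseteq\theta$ be a club and $\Phi$ a finite set of
functions $\kappa\to\lambda$. Let $i<\theta$, and suppose that
$\gamma=\sup(C\cap(i+1))$ is positive. Then there is $\alpha<\kappa$ such
that
\begin{itemize}
\item $f(\alpha)=f'(\alpha)$ for all $f,f'\in\Phi$ of the same $C$-type, and
\item $g(\alpha,\xi)=i$ for some $\xi<\gamma$.
\end{itemize}
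\end{lemma}

\begin{proof}
For $\alpha<\kappa$ and $\delta<\theta$ let $\Gamma_\alpha(\delta)$ be the
graph on $I$ which joins $y^f_\alpha(k)$ to $y^{f'}_\alpha(k)$ whenever
$f,f'\in\Phi$ have the same type, $\delta_f\geq\delta$ and $k<\delta_f$.
This family of graphs belongs to $V$. The graphs decrease as $\delta$
grows. All vertices have finite degree, so all components are countable.

\medskip\noindent
(1) We show that almost all $\alpha$ have the following property:
\begin{itemize}
\item[(S)] for every $f\in\Phi$, distinct points of $\ran y^f_\alpha$ lie in
  distinct components of $\Gamma_\alpha(\delta_f)$.
\end{itemize}
If (S) fails at $\alpha$, take a path $z_0,\dots,z_L$ witnessing this for
some $f$, with $L$ least possible over all $f$. Its vertices are distinct.
For $l<L$ write
\[
z_l=y_\alpha^{f_l}(k_l),\qquad z_{l+1}=y_\alpha^{f'_l}(k_l),
\]
where $f_l$ and $f'_l$ have the same type and level at least $\delta_f$.

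In the word $f_0\dots f_{L-1}$, between two occurrences $f_l=f_{l'}$ of one
letter there is a letter of smaller level. Otherwise $z_l,\dots,z_{l'}$
would be a shorter witness, for $f_l$. So in every segment of the word, a
letter of least level occurs just once. Splitting at such a letter, we get
$L<2^{|\Phi|}$ by induction on the number of letters.

Suppose that (S) fails for almost all $\alpha$, and choose these paths in
$V$. By the bound on $L$, the data $f$, $L$, $f_l$, $f'_l$ are constant on a
member of $U$. Regard $z_l$ and $k_l$ as functions of $\alpha$. Equality of
types gives
\[
e([z_l])\res\delta_{f_l}=\varepsilon_{f_l}([k_l])
=\varepsilon_{f'_l}([k_l])=e([z_{l+1}])\res\delta_{f_l}.
\]
Hence $e([z_0])\res\delta_f=e([z_L])\res\delta_f$. But $z_0$ and $z_L$ are
distinct points of $\ran y^f_\alpha$ for almost all $\alpha$. This
contradicts the injectivity of $\varepsilon_f$.

\medskip\noindent
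(2) The condition $r=\bigcup_{f\in\Phi}r_f$ lies in $G$. It therefore
suffices to show, in $V$, that every $p\supseteq r$ has an extension forcing
the two conclusions for some $\alpha$. Choose
$\alpha\in\bigcap_{f\in\Phi}X_f$ with property (S) such that
\[
Y=(\{\alpha\}\times\theta)\cup\bigcup_{f\in\Phi}\ran y^f_\alpha
\]
is disjoint from $\dom p$. Almost every $\alpha$ will do, by
Lemmas~\ref{lem:U}(1) and~\ref{lem:present}(2). All edges of the graphs
$\Gamma_\alpha(\delta)$ lie within $Y$.

Call a condition $q$ with $\dom q\subseteq Y$ \emph{$\delta$-good} if
$|q|<\delta$, all its values are below $\delta$, and it takes at most one
value on each component of $\Gamma_\alpha(\delta)$. A $\delta$-good
condition is $\delta'$-good for all $\delta'\geq\delta$. Starting with
$q=\emptyset$, we treat the types occurring in $\Phi$ one at a time, in
order of nondecreasing level.

Suppose that the current type $t$ has level $\delta$ and dense set $D$, and
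that $q$ is $\delta$-good. First extend $q$ to the whole of each component
of $\Gamma_\alpha(\delta)$ that meets $\dom q$, keeping it constant there.
It stays $\delta$-good, since components are countable. Now
$q\circ y^f_\alpha$ is the same element of $Q_\delta$ for all $f\in\Phi$ of
type $t$. Extend this element to $d\in D$, and put
\[
q(y^f_\alpha(k))=d(k)
\qquad\mbox{for all $k\in\dom d$ and all $f\in\Phi$ of type $t$}.
\]
For fixed $k$ these points lie in one component, and if $q$ was already
defined there, its value was $d(k)$. Distinct $k$ give distinct components,
by (S). So the new $q$ is a $\delta$-good extension of the old one.

We insert one extra step after the types of level at most $i$ and before
the remaining ones. All levels lie in $C$, so the levels treated so far are
at most $\gamma$. Consider the union of the components of
$\Gamma_\alpha(0)$ that meet $\dom q$. It is empty if no type has been
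treated, and otherwise its cardinality is less than the last level treated.
In both cases it omits $(\alpha,\xi)$ for some $\xi<\gamma$. Put
$q(\alpha,\xi)=i$. The result is $\delta$-good for every remaining level
$\delta$, because $\delta>i$. So the construction can continue.

At the end $p\cup q$ is a condition. It forces $g(\alpha,\xi)=i$. For $f,f'$
of the same type it forces
$\dot f(\alpha)=v_f(\alpha,d)=v_{f'}(\alpha,d)=\dot f'(\alpha)$ by
Lemma~\ref{lem:present}(1), where $d$ is the element chosen for that type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:force}]
Work in $V[G]$. For $\alpha<\kappa$ consider the club
\[
C_\alpha=\{\delta\mid 0<\delta<\theta\mbox{ and }
g(\alpha,\xi)<\delta\mbox{ for all }\xi<\delta\}.
\]
Put $m(\alpha)=\min C_\alpha$ and
$\rk_i(\alpha)=\sup(C_\alpha\cap(i+1))$, with $\sup\emptyset=0$. Let
$\F_\alpha$ be generated by the sets $\{\beta\mid f(\beta)=f'(\beta)\}$,
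where $f,f':\kappa\to\lambda$ have the same $C_\alpha$-type. There are at
most $\lambda$ types, so $\F_\alpha$ is $\lambda$-small.

If $m(\alpha)\leq i$, then $\rk_i(\alpha)>0$. By Lemma~\ref{lem:fip}, every
member of $\F_\alpha$ contains a point $\beta$ with $g(\beta,\xi)=i$ for
some $\xi<\rk_i(\alpha)$. No ordinal in $(\xi,i]$ belongs to $C_\beta$.
Hence $\rk_i(\beta)\leq\xi<\rk_i(\alpha)$, which proves $(*)$.
\end{proof}

\section{Down to \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega+1}}
\label{sec:5}

We already know that (i) and (ii) of Theorem~\ref{th:B} are equiconsistent.
For (iii) we need a suitable ultrafilter on $\theta^{+\omega}$. Hugh Woodin,
using ideas similar to those of Shai Ben-David and Menachem
Magidor~\cite{bm}, obtained an indecomposable ultrafilter on
$\aleph_\omega$ from a measurable cardinal; see the sketch in~\cite{bg}. The
next proposition is his result transferred above $\theta$. We include a
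proof for lack of a reference in this form.

\begin{proposition}\label{prop:woodin}
Assume $\GCH$. Let $\kappa$ be measurable and let $\theta<\kappa$ be Mahlo.
In some forcing extension $\theta$ is Mahlo, $\kappa=\theta^{+\omega}$,
$2^\kappa=\kappa^+$, and $\kappa$ carries a $\theta$-suitable ultrafilter.
\end{proposition}

\begin{proof}
(1) \emph{Guiding filters.} Let $\W$ be a normal measure on $\kappa$, and
let $j_1:V\to M_1$ and $j_2:V\to M_2$ be the ultrapowers by $\W$ and
$\W^2$. A set belongs to $\W^2$ iff it contains all pairs $\rho<\alpha$ from
some member of $\W$. Below, $\rho$ ranges over inaccessible cardinals less
than $\kappa$, and $L_\rho=\Col(\rho^+,{<}\kappa)$ is the L\'evy collapse.
For $c\in L_\rho$ we write $c\res\alpha$ for its part in
$\Col(\rho^+,{<}\alpha)$.

The poset $\Col(\kappa^+,{<}j_2(\kappa))^{M_2}$ is closed under unions of
chains of length at most $\kappa$ in $V$, and it has only
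$2^\kappa=\kappa^+$ dense subsets in $M_2$. So $V$ contains an $M_2$-generic
filter $K_2$ on it. Its elements are represented by functions $J$ with
$J(\rho,\alpha)\in L_\rho$.

The models $M_1$ and $M_2$ have the same sets of rank at most $j_1(\kappa)$,
and the canonical embedding $M_1\to M_2$ has critical point $j_1(\kappa)$.
Hence the restriction $K_1$ of $K_2$ to
$\Col(\kappa^+,{<}j_1(\kappa))^{M_1}$ is $M_1$-generic. Moreover, for each
$[J]\in K_2$ there is $[H]\in K_1$ such that
\begin{equation}\label{eq:restrict}
J(\rho,\alpha)\res\alpha=H(\rho)
\quad\mbox{for all $\rho<\alpha$ in some member of $\W$.}
\end{equation}
Since $M_1$ is closed under $\kappa$-sequences, the union of $\kappa$ members
of $K_1$ lies in $K_1$.

\medskip\noindent
(2) \emph{The forcing.} We use Prikry forcing with interleaved collapses,
guided by $K_1$. A condition is a tuple $(s,c,A,H)$ in which
\begin{itemize}
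\item the \emph{stem} $s=(\rho_0,c_0,\dots,c_{n-1},\rho_n)$ has
  $\theta=\rho_0<\dots<\rho_n$ and $c_l\in\Col(\rho_l^+,{<}\rho_{l+1})$;
\item $c\in L_{\rho_n}$;
\item the \emph{upper part} $(A,H)$ has $A\in\W$, $H(\rho)\in L_\rho$ for all
  $\rho$, and $[H]\in K_1$.
\end{itemize}
An extension may strengthen the collapse conditions, append points
$\rho\in A$, each followed by a condition extending $H(\rho)$, shrink $A$,
and strengthen $H$ pointwise on the remaining set. It is \emph{direct} if it
appends no points. A generic filter yields a sequence $(\rho_n)_{n<\omega}$
cofinal in $\kappa$, and filters $G_n$ on $\Col(\rho_n^+,{<}\rho_{n+1})$.
The following facts are standard; see, e.g.,~\cite{hu}.
\begin{itemize}
\item[(P1)] Every condition has a direct extension deciding a given
  statement.
\item[(P2)] The forcing has the $\kappa^+$-chain condition and adds no
  subsets of $\theta$. The cardinals in $[\theta,\kappa)$ in the extension
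  are the $\rho_n$ and the $\rho_n^+$.
\item[(P3)] Each $G_0\times\dots\times G_{n-1}$ is generic over $V$.
\item[(P4)] For every upper part $(A,H)$ we have $\rho_l\in A$ and
  $H(\rho_l)\in G_l$ for all large $l$. A condition with points
  $\rho_0,\dots,\rho_n$ is in the generic filter iff this holds for all
  $l>n$ and its collapse conditions lie in $G_0,\dots,G_n$.
\end{itemize}
(The usual version has one more collapse at the bottom. Below a condition
whose first point is $\theta$, it is the product of that collapse with the
present forcing.)

By (P2), in the extension $\theta$ is Mahlo, $2^\theta=\theta^+$ and
$\kappa=\theta^{+\omega}$. As the forcing has cardinality $\kappa^+$, also
$2^\kappa=\kappa^+$. For $[J]\in K_2$, $A\in\W$ and $n_0<\omega$ put
\[
X(J,A,n_0)=\bigcup_{n\geq n_0}
\{\alpha\in A\mid\rho_n<\alpha<\rho_{n+1},\ J(\rho_n,\alpha)\in G_n\}.
\]
Call the $n$-th term of this union the \emph{$n$-th block}. The sets
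$X(J,A,n_0)$ are directed downwards, by (P4) and because $K_2$ is a filter.
We show that they are uncountable, and that every function
$\kappa\to\theta^+$ has countable range on one of them. Any ultrafilter
containing them and all cocountable sets is then $\theta$-suitable.

\medskip\noindent
(3) \emph{$X(J,A,n_0)$ is uncountable.} Take any condition with at least
$n_0$ points, and let $(A_0,H_0)$ be its upper part. Take $H$ as
in~\eqref{eq:restrict}. Choose $A_1\subseteq A\cap A_0$ in $\W$ on which
\eqref{eq:restrict} holds and $H(\rho)$ is compatible with $H_0(\rho)$.
Append a sufficiently large $\rho\in A_1$.

Now choose an increasing sequence of points $\alpha_\eta\in A_1$,
$\eta<\omega_1$, above $\rho$, such that $H_0(\rho)$ and all
$J(\rho,\alpha_\zeta)$ with $\zeta<\eta$ lie in
$\Col(\rho^+,{<}\alpha_\eta)$. By~\eqref{eq:restrict},
\[
c=H_0(\rho)\cup\bigcup_{\eta<\omega_1}J(\rho,\alpha_\eta)
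\]
belongs to $L_\rho$. Use $c$ as the last collapse condition, and shrink
$A_0$ so that it lies above all $\alpha_\eta$. The resulting extension
forces every $\alpha_\eta$ into $X(J,A,n_0)$. Since $\omega_1$ is preserved,
the claim follows by density.

\medskip\noindent
(4) \emph{Functions into $\theta^+$.} Let $\dot f$ name a function
$f:\kappa\to\theta^+$, and work in $V$. Consider triples $(s,\alpha,v)$
where $s$ is a stem ending in some $\rho>\theta$, $\rho<\alpha<\kappa$, and
$v<\theta^+$. Say that $c\in L_\rho$ \emph{settles} the triple if
$(s,c,A,H)$ decides ``$\dot f(\alpha)=v$'' for some upper part $(A,H)$. The
decision does not depend on $(A,H)$, as any two upper parts are compatible.

Only $\rho$ stems end in $\rho$, and $L_\rho$ is closed under unions of
chains of length at most $\rho$. So for fixed $\rho<\alpha$, the following
property of $c$ defines a dense open subset of $L_\rho$: every triple
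$(s,\alpha,v)$ with $s$ ending in $\rho$ which is settled by an extension of
$c$ is settled by $c$. Choose $[J]\in K_2$ such that each $J(\rho,\alpha)$
has this property. Let $t(s,\alpha,v)$ be the decision, ``yes'' or ``no'',
if $J(\rho,\alpha)$ settles the triple, and let it be ``none'' otherwise.

For each $s$ the function $t(s,\alpha,-)$ is the same for all $\alpha$ in
some $A_s\in\W$. By normality there is $A\in\W$ such that $\alpha\in A_s$
whenever $\alpha\in A$ and $s$ ends below $\alpha$. For each triple with
$t(s,\alpha,v)\neq\mbox{``none''}$ fix a witnessing upper part
$(A_{s\alpha v},H_{s\alpha v})$. By normality and the closure of $K_1$ under
unions of $\kappa$ members, there is one upper part $(A^*,H^*)$ such that,
for all these triples,
\[
\beta\in A_{s\alpha v}\quad\mbox{and}\quad
H^*(\beta)\supseteq H_{s\alpha v}(\beta)
\qquad\mbox{whenever $\alpha<\beta\in A^*$.}
\]

In the extension choose $n_0\geq1$ such that $\rho_l\in A^*$ and
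$H^*(\rho_l)\in G_l$ for all $l\geq n_0$. Let $\alpha,\alpha'$ lie in the
$n$-th block of $X(J,A,n_0)$, and put $v=f(\alpha)$. By (P1) and the choice
of $J$, the stems $s$ with $t(s,\alpha,v)\neq\mbox{``none''}$ are dense among
the stems with points $\rho_0,\dots,\rho_n$. By (P3), one such $s$ has its
collapse conditions in $G_0,\dots,G_{n-1}$. Since $\alpha,\alpha'\in A_s$, we
have $t(s,\alpha',v)=t(s,\alpha,v)$. By (P4), the generic filter contains
\[
(s,J(\rho_n,\alpha),A_{s\alpha v},H_{s\alpha v})
\]
and the corresponding condition for $\alpha'$. The first shows that the
common decision is ``yes'', and the second then gives $f(\alpha')=v$. So $f$
is constant on each block, and it has countable range on $X(J,A,n_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Clearly (iii) implies (ii). By Theorem~\ref{th:A}(c), statement (ii) implies
that some inner model has a measurable cardinal.

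Now assume (i). Passing to $L[\W]$ for a normal measure $\W$, we may assume
$\GCH$. Choose a Mahlo cardinal $\theta$ below the measurable cardinal
$\kappa$. Apply Proposition~\ref{prop:woodin}, and then
Theorem~\ref{th:force} with $\lambda=\kappa^+$. We obtain a model $V'$ in
which $\theta$ is inaccessible, $\lambda=\theta^{+\omega+1}$,
$\lambda^{<\theta}=\lambda<\lambda^\theta$, and there is a descending system
for $\lambda$.

Force over $V'$ with the product of $\Col(\omega,{<}\theta)$ and the poset
adding $\lambda$ Cohen reals. This product has cardinality $\lambda$ and the
$\theta$-chain condition. In the extension $\theta=\aleph_1$ and
$\lambda=\aleph_{\omega+1}$, and still $\lambda^\theta>\lambda$.

We count names, as in~\cite{rs}. Let $N$ be the set of names for elements of
$\lambda$ given by a maximal antichain and a function from it to $\lambda$.
Then $|N|=\lambda^{<\theta}=\lambda$ in $V'$. Every function
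$\omega\to\lambda$ of the extension is the pointwise evaluation of a function
$\omega\to N$ of $V'$. Hence $\lambda^{\aleph_0}=\lambda=2^{\aleph_0}$, and
$\theta(\lambda)$ is still $\theta$.

Likewise every function $\kappa\to\lambda$ is the evaluation of a function
$\kappa\to N$ of $V'$. The latter fall into at most $\lambda$ classes modulo
$\F_\alpha$. So the filter generated by $\F_\alpha$ in the extension is
$\lambda$-small. Each of its members contains a member of $\F_\alpha$, so
$(*)$ persists. Proposition~\ref{prop:system} now yields (iii).
\end{proof}

\begin{remark}
If the Cohen reals are omitted, the same proof gives a failure at
$\aleph_{\omega+1}$ together with the continuum hypothesis.

In either model the criterion also fails at every strong limit cardinal
$\mu$ of cofinality $\omega_1$, for instance at $\beth_{\omega_1}$. Indeed,
$\theta(\mu)=\omega_1$ and $\mu>2^{\aleph_1}>\kappa$. The filters $\F_\alpha$
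are $\omega_1$-indecomposable by Lemma~\ref{lem:small}, so every function
$\kappa\to\mu$ is bounded on a member of $\F_\alpha$. The filters are
therefore $\mu$-small, and we have a descending system for $\mu$. Thus the
assumption on $2^\theta$ cannot be dropped from Theorem~\ref{th:A}(b).
\end{remark}

\end{document}
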